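# The $W(F_4)$ transformation of elliptic hypergeometric integrals in every rank, with a free parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Bult found a one-dimensional elliptic hypergeometric integral with $W(F_4)$ symmetry. We prove this symmetry for an $n$-dimensional integral of type $C_n$ whose integrand is a product of elliptic gamma functions and has an additional free parameter. For $n\ge2$, a theorem of Rains covers the case in which that parameter is tied to the others. We deduce our result from a new transformation of type $A_{2n-1}$ with two additional parameters. The main tool is a factorization theorem for eigenfunctions of the elliptic Ruijsenaars operators.

## 1. Introduction

For $0<|p|,|q|<1$ put
$$
(x)_\infty=\prod_{k\ge0}(1-q^kx),\qquad \theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad
\Gamma(x)=\prod_{j,k\ge0}\frac{1-p^{j+1}q^{k+1}/x}{1-p^jq^kx}.
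$$
Then $\Gamma(qx)=\theta(x)\Gamma(x)$, $\Gamma(x)\Gamma(pq/x)=1$ and $\theta(px)=-x^{-1}\theta(x)$. Several arguments, or signs $\pm$, denote products. Throughout, $N=2n$ and $\mathbb T$ is the unit circle. For $|S|=1$ let
$$\mathbb T_S=\{z\in\mathbb T^N: z_1\cdots z_N=S\}.$$
All integrals use the normalized invariant measure.

For $|pq|<|b|<1$ put
$$
t=pq/b,\qquad h(x)=\frac{\Gamma(x)}{\Gamma(bx)}=\Gamma(x)\Gamma(t/x),\qquad U=\{x:|t|<|x|<1\}.
$$
For $u\in U^4$ and $c,c_1,c_2\in U$ define
$$
I_n(u;c)=\int_{\mathbb T^n}\prod_{1\le i<j\le n}\frac{h(c\,w_i^{\pm1}w_j^{\pm1})}{h(w_i^{\pm1}w_j^{\pm1})}\prod_{i=1}^n\frac{\prod_{r=1}^4h(u_rw_i^{\pm1})}{h(w_i^{\pm2})},
$$
$$
J_n(u;c_1,c_2)=\int_{\mathbb T_1}\frac{\prod_{1\le i<j\le N}h(c_1z_iz_j)\,h(c_2z_iz_j)}{\prod_{i\ne j}h(z_i/z_j)}\prod_{i=1}^N\prod_{r=1}^4h(u_rz_i).
$$
Finally set $\hat u_r=\sqrt{u_1u_2u_3u_4}/u_r$. The choice of the root does not affect either integral.

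### Previous results

* Van de Bult [vdB, Theorem 3.2] proved $I_1(u)=I_1(\hat u)$. The parameter $c$ is absent when $n=1$. Together with permutations and the maps $u_r\mapsto t/u_r$, this transformation generates $W(F_4)$.
* Rains [Ra, Theorem 3.22] proved a multivariate extension, in which an elliptic Selberg density is integrated against the diagonal of his interpolation kernel. In general that kernel is itself an $\binom n2$-dimensional integral. When the Selberg parameter is $pq/b^2$ the kernel is a product, and his theorem becomes $I_n(u;b)=I_n(\hat u;b)$. Huang, Ren and Wang [HRW] recently used this case to prove the $B_n/C_n$ duality of $\mathcal N=4$ Schur indices.
* Rains and Rosengren [RR] proved a different extension, conjectured by Gadde, Rastelli, Razamat and Yan. It concerns an integral over $SU(m)$ with $2m$ parameters $u_r$ and no factors $h(cz_iz_j)$.
* A rank-one lens space version appears in [CGS].

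### New results

**Theorem 1.** *Let $n\ge1$ and let $c$, $u_r$, $\hat u_r$ all lie in $U$. Then*
$$I_n(u;c)=I_n(\hat u;c).$$
*Hence, for every $c\in U$, the integral $I_n$ is invariant under van de Bult's action of $W(F_4)$, on the nonempty open set of $u$ whose orbit lies in $U^4$.*

**Theorem 2.** *Let $n\ge1$ and let $c_1$, $c_2$, $u_r$, $\hat u_r$ all lie in $U$. Then*
$$J_n(u;c_1,c_2)=J_n(\hat u;c_1,c_2).$$

Both theorems reduce to van de Bult's when $n=1$. Theorem 1 removes the restriction $c=b$ from the product case of Rains's theorem. (His identity with a general kernel deforms that case in another direction and is not claimed here.) Theorem 1 is the residue of Theorem 2 at $c_2=1$.

Up to factors independent of $u$, the integrals are the full superconformal indices of two $\mathcal N=2$ gauge theories with four fundamental hypermultiplets. The first is $USp(2n)$ with one antisymmetric hypermultiplet, and the second is $SU(2n)$ with two. The identities are predicted by S-duality [NX, GR], and Theorem 1 is the $\mathrm{Spin}(8)$ triality of the rank $n$ theory of type $D_4$. To my knowledge neither has been proved before for general $n$ and general parameters.

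### Method and credit

The key step is Theorem 3 below, whose form is suggested by the class $\mathcal S$ index formula of Gaiotto, Rastelli and Razamat [GRR]. Following a method of Rains [Ra], we expand in $p$ and reduce to a Zariski dense set of parameters at which the integral is a finite sum (Sections 3 and 4). We then identify these sums with polynomials in the Ruijsenaars operators (Sections 5 and 6). This uses an elementary rigidity lemma, modelled on the uniqueness of elliptic stable envelopes [AO]. Sections 7 and 8 deduce Theorems 2 and 1, using formal eigenfunctions as in [LNS, RR].

## 2. The factorization theorem

In Sections 2–6, the numbers $q,t\in(0,1)$ are fixed and multiplicatively independent, $\tau=\sqrt t$, and $p$ is a formal or small complex variable. Let $\Lambda$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_N$.

The Ruijsenaars operators, in any number of variables, are
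$$
D_r=\sum_{|I|=r}\ \prod_{i\in I,\ j\notin I}\frac{\theta(tz_i/z_j)}{\theta(z_i/z_j)}\prod_{i\in I}T_i ,
$$
where $T_i$ replaces $z_i$ by $qz_i$. They commute [Ru]. A symmetric function cannot have a simple pole along $z_i=z_j$, so they act on $\Lambda[[p]]$.

For $\varepsilon\in\{0,1\}$ and $t<|y_1|,|y_2|<1$ define
$$
W^\varepsilon(z)=\frac{\prod_{i<j}\Gamma(\tau z_iz_j,\ \tau/z_iz_j)}{\prod_{i\ne j}\Gamma(z_i/z_j)}\prod_{i=1}^N\prod_{r=1}^2\Gamma(y_r/z_i)\,\Gamma(tz_i/y_r)^\varepsilon .
$$
Write $W_{y,a}$ for $W^1$ with $(y_1,y_2)=(ya,y/a)$, and put
$$X_a=(a,at,\dots,at^{n-1},a^{-1},a^{-1}t,\dots,a^{-1}t^{n-1}).$$

**Theorem 3.** *Let $\psi\in\Lambda[[p]]$ be a homogeneous joint eigenfunction of $D_1,\dots,D_N$, and put*
$$A(a)=\psi(X_a)\prod_{i=1}^n\Gamma(t^ia^{\pm2}).$$
*For $|S|=1$ and $t<|ya^{\pm1}|<1$ we have, in $\mathbb C[[p]]$,*
$$
A(1)\int_{\mathbb T_S}\psi\,W_{y,a}=A(a)\int_{\mathbb T_S}\psi\,W_{y,1}.
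$$

The function $g(x)=(x)_\infty\Gamma(x)$ lies in $\mathbb C[x^{\pm1}][[p]]$. It is holomorphic and nonzero for $|p|<|x|<|p|^{-1}$. Put $x_r=\varepsilon t/y_r$. Then $W^\varepsilon=W_0^\varepsilon\rho^\varepsilon$, where
$$
W_0^\varepsilon=\frac{\prod_{i\ne j}(z_i/z_j)_\infty}{\prod_{i<j}(\tau z_iz_j,\ \tau/z_iz_j)_\infty\prod_{i,r}(x_rz_i,\ y_r/z_i)_\infty}
$$
and $\rho^\varepsilon\in\Lambda[y_1^{\pm1},y_2^{\pm1}][[p]]$ is $W^\varepsilon$ with $\Gamma$ replaced by $g$. We write $\xi=y_1/y_2$ and
$$K^\varepsilon(\xi)=\prod_{i=1}^n(\varepsilon t^i\xi^{\pm1})_\infty^{-1}.$$
The symbol $\doteq$ means equality up to a nonzero factor depending only on $q$, $t$ and the integer parameters.

## 3. Moments at $p=0$

Let $\Delta_C(w)=\prod_{i<j}(w_i^{\pm1}w_j^{\pm1})_\infty\prod_i(w_i^{\pm2})_\infty$. We use three evaluations of Gustafson [G1, G2]. All parameters have modulus less than $1$, and $\alpha=\prod_r\alpha_r$, $\beta=\prod_r\beta_r$.
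$$
\int_{\mathbb T_S}\frac{\prod_{i\ne j}(z_i/z_j)_\infty}{\prod_{i,r=1}^N(\alpha_rz_i,\ \beta_r/z_i)_\infty}\doteq\frac{(\alpha\beta)_\infty}{(\alpha S,\ \beta/S)_\infty\prod_{r,s}(\alpha_r\beta_s)_\infty},\tag{1}
$$
$$
\int_{\mathbb T^m}\frac{\Delta_C(w)}{\prod_{i=1}^m\prod_{r=1}^{2m+2}(\alpha_rw_i^{\pm1})_\infty}\doteq\frac{(\alpha)_\infty}{\prod_{r<s}(\alpha_r\alpha_s)_\infty},\tag{2}
$$
$$
\int_{\mathbb T^m}\frac{\Delta_C(w)}{\prod_{i<j}(tw_i^{\pm1}w_j^{\pm1})_\infty\prod_{i=1}^m\prod_{r=1}^4(\alpha_rw_i^{\pm1})_\infty}\doteq\prod_{i=1}^m\frac{(t^{m+i-2}\alpha)_\infty}{\prod_{r<s}(t^{i-1}\alpha_r\alpha_s)_\infty}.\tag{3}
$$
Let $P$ be the product of all the parameters, so $P=\alpha\beta$ in (1) and $P=\alpha$ in (2) and (3). For a Weyl group invariant Laurent polynomial $f$, let $E[f]$ be the integral with $f$ inserted, divided by the integral itself.

**Lemma 4.** *In each case $E[f]$ is a polynomial in the parameters (and $S^{\pm1}$) divided by a polynomial in $P$. For (1) and (2) the denominator is a product of factors $1-q^kP$ with $k\ge0$. For (3) it has no zero in $[0,1)$.*

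*Proof.* In (1), replacing $\alpha_r$ by $q\alpha_r$ multiplies the integrand by $\phi_r=\prod_i(1-\alpha_rz_i)$. It multiplies the integral by
$$\kappa_r=\frac{(1-\alpha S)\prod_s(1-\alpha_r\beta_s)}{1-P}.$$
By Lagrange interpolation, each elementary symmetric function $e$ of $z$ has the form $\gamma_0+\sum_r\gamma_r\phi_r$. The $\gamma$'s are rational, with poles only on $\alpha_r=0$ and $\alpha_r=\alpha_s$. Hence
$$
E[ef]=\gamma_0E[f]+\sum_r\gamma_r\kappa_r\,E[f]\big|_{\alpha_r\to q\alpha_r}.
$$
The poles of the $\gamma$'s cancel, since the left side is holomorphic on the unit polydisc. The claim follows by induction, because $z_1\cdots z_N=S$.

For (2), apply the same argument to the elementary symmetric functions of the $w_i+w_i^{-1}$, using
$$
\phi_r=\alpha_r^m\prod_i(\alpha_r+\alpha_r^{-1}-w_i-w_i^{-1}),\qquad \kappa_r=\frac{\prod_{s\ne r}(1-\alpha_r\alpha_s)}{1-P}\qquad(1\le r\le m).
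$$
Now $\gamma_0$ is a Laurent polynomial, and $\gamma_r$ has additional simple poles on $\alpha_r\alpha_s=1$ for $s\ne r$. These are cancelled by $\kappa_r$.

For (3), use Koornwinder's difference operator $D$ [K]. It is symmetric for this weight and kills constants, so $E[Df]=0$. It is triangular on the orbit sums $m_\lambda$, with entries polynomial in the $\alpha_r$. Its diagonal entries are
$$\sum_{i=1}^mt^{i-1}(q^{-\lambda_i}-1)(1-Pq^{\lambda_i-1}t^{2m-2i}),$$
which are positive for $\lambda\ne0$ and $0\le P<1$. Induction in dominance order finishes the proof. ∎

**Lemma 5.** *For $f\in\Lambda$ we have $\int_{\mathbb T_S}fW_0^\varepsilon=Z^\varepsilon R_f^\varepsilon$, where $R_f^\varepsilon$ is a Laurent polynomial in $S,y_1,y_2$ and*
$$
Z^\varepsilon=\frac{K^\varepsilon(\xi)}{(\tau^nS,\ \tau^n/S,\ \tau^{n-1}x_1x_2S,\ \tau^{n-1}y_1y_2/S)_\infty\prod_{i=0}^{n-2}(\tau t^ix_1x_2,\ \tau t^iy_1y_2)_\infty}.
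$$

*Proof.* We use Gustafson's device of changing the order of integration. By (2) with $m=n-1$ and parameters $\tau^{1/2}z_i$, write $(\tau^nS)_\infty/\prod_{i<j}(\tau z_iz_j)_\infty$ as an integral over $w$. Likewise write $(\tau^n/S)_\infty/\prod_{i<j}(\tau/z_iz_j)_\infty$ as an integral over $w'$. Then integrate in the following order.

| variable | formula | parameters | $P$ |
|---|---|---|---|
| $z$ | (1) | $(\tau^{1/2}w_i^{\pm1},x_1,x_2)$ and $(\tau^{1/2}w_i'^{\pm1},y_1,y_2)$ | $\varepsilon t^{n+1}$ |
| $w$ | (2) | $(\tau w_i'^{\pm1},\tau^{1/2}y_1,\tau^{1/2}y_2)$ | $\tau^{N-1}y_1y_2$ |
| $w'$ | (3) | $(\tau^{3/2}y_1,\tau^{3/2}y_2,\tau^{1/2}x_1,\tau^{1/2}x_2)$ | $\varepsilon t^4$ |

For $f=1$ this gives $\int_{\mathbb T_S} W_0^\varepsilon\doteq Z^\varepsilon$. For general $f$, Lemma 4 shows that each step leaves an invariant Laurent polynomial in the remaining integration variables. So $R_f^\varepsilon$ is a Laurent polynomial divided by factors $1-q^k\tau^{N-1}y_1y_2$.

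Integrating over $w'$ before $w$ gives instead the denominators $1-q^k\tau^{N-1}x_1x_2$. The two families have no common zero, because $x_1x_2y_1y_2=\varepsilon t^2$. Hence there is no denominator. ∎

## 4. Specialization to finite sums

For partitions $\lambda,\mu$ with at most $k$ parts, put
$$
z^{(k)}_{\lambda\mu}(\xi)=\big(\xi q^{\lambda_i}t^{1-i},\ q^{\mu_i}t^{1-i}\big)_{1\le i\le k}\in(\mathbb C^*)^{2k}.
$$
For integers $0\le j\le l$ set
$$\eta_l=\tau^{1-N}q^{-l},\qquad S_j=\tau^{-n}q^{-j}.$$

A *chain* of length $m\le N$ is a sequence of integers $0\le k_1\le\dots\le k_m$. It determines the values
$$
v_i=y_1\tau^{i-1}q^{k_i},\qquad z_i=\begin{cases}v_i,& i\text{ odd},\\ 1/v_i,& i\text{ even}.\end{cases}\tag{4}
$$
At these values $m$ linear factors in the denominator of $W_0^\varepsilon$ vanish, namely
$$
1-q^{k_1}y_1/z_1\qquad\text{and}\qquad 1-q^{k_{i+1}-k_i}\tau(z_iz_{i+1})^{(-1)^{i-1}}\quad(1\le i<m).\tag{5}
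$$

Suppose that $m=N$, $k_N\le l$ and $y_1y_2=\eta_l$. Then $1-q^{l-k_N}y_2/z_N$ also vanishes. Put $\lambda_{n+1-i}=k_{2i-1}$ and $\mu_i=l-k_{2i}$. Up to order, the point (4) is
$$\zeta_{\lambda\mu}=t^{n-1}y_2\,z^{(n)}_{\lambda\mu}(\xi).$$
The product of its coordinates is $S_j$, where $j=\sum_i(k_{2i}-k_{2i-1})$, and $|\lambda|+|\mu|=nl-j$.

Let $\mathcal C_{l,j}$ be the set of pairs $(\lambda,\mu)$ arising in this way for given $l,j$. Let $r^\varepsilon_{\lambda\mu}$ be the value of $W_0^\varepsilon$ at $\zeta_{\lambda\mu}$ after deleting the $N+1$ vanishing linear factors.

**Lemma 6.** *On $y_1y_2=\eta_l$ we have, for all $f\in\Lambda$,*
$$
K^\varepsilon(\xi)\,R_f^\varepsilon(S_j,y_1,y_2)\doteq\sum_{(\lambda,\mu)\in\mathcal C_{l,j}}r^\varepsilon_{\lambda\mu}\,f(\zeta_{\lambda\mu}).
$$

*Proof.* Both sides are meromorphic in $y_2$. So we may assume that $y_2$ is not real, $t<|y_2|<1$, and $|y_2|\notin q^{\mathbb Z}\tau^{\mathbb Z}$. Put $y^*=\eta_l/y_2$. We continue $F(y_1)=\int_{\mathbb T^N}fW_0^\varepsilon$ meromorphically by increasing $|y_1|$, and compute
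$$L=\lim_{y_1\to y^*}(1-y_1/y^*)F(y_1)$$
in two ways.

*First computation.* By Lemma 5, $F=\int_{|S|=1}Z^\varepsilon R_f^\varepsilon$. The continuation adds the residues at those poles $S=\tau^{n-1}y_1y_2q^k$ which have left the unit disc. Such a residue contains the factor
$$(\tau^nS)_\infty^{-1}=(q^{k-l}y_1/y^*)_\infty^{-1}.$$
This has a simple pole at $y^*$ exactly when $k\le l$. In that case the point $S$ tends to $S_{l-k}$, which is indeed outside the disc. Apart from $K^\varepsilon R_f^\varepsilon$, the other factors tend to finite nonzero constants. Thus
$$
L=K^\varepsilon(\xi)\sum_{j=0}^l\gamma_jR_f^\varepsilon(S_j,y^*,y_2),\tag{6}
$$
with $\gamma_j\ne0$ independent of $f$ and $y_2$.

*Second computation.* Call a chain $\mathbf k$ of length $m$ *active* if $m=0$ or $|v_m|>1$. Let $W_{\mathbf k}(z_{m+1},\dots,z_N)$ be $W_0^\varepsilon$ with the factors (5) deleted and the values (4) substituted. We claim that, off the circles $|y_1|=\tau^{1-m}q^{-k}$ with $1\le m\le N$ and $k\ge0$,
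$$
F=\sum_{m=0}^N\frac{N!}{(N-m)!}\sum_{\mathbf k\text{ active of length }m}\int_{\mathbb T^{N-m}}fW_{\mathbf k}.\tag{7}
$$
This is trivial for $|y_1|<1$, so we check that it persists across each circle.

The factors of $W_{\mathbf k}$ involving two free variables are holomorphic near the torus. The factor involving a single free variable $z$ is
$$
\frac1{(y_1/z,\ y_2/z,\ x_1z,\ x_2z)_\infty}\prod_{i=1}^m\frac{(z/z_i,\ z_i/z)_\infty}{(\tau z_iz,\ \tau/z_iz)_\infty}.
$$
Only $m+1$ denominators can vanish near $|z|=1$. They are $(y_1/z)_\infty$ and, for each $i$, whichever of $(\tau z_iz)_\infty$ and $(\tau/z_iz)_\infty$ has coefficient $\tau v_i$. Number them $0,\dots,m$.

The zeros of the $i$-th denominator are simple, and they are exactly the possible values of $z_{i+1}$ in a chain. For $i<m$ they lie in $z_{i+1}q^{\mathbb Z}$, so they are cancelled by $(z/z_{i+1},z_{i+1}/z)_\infty$. Hence a pole crosses $|z|=1$ only when a one-step extension of $\mathbf k$ becomes active.

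At such a crossing, move the $N-m$ contours one at a time. After one residue is taken, the corresponding pole in the other variables is cancelled, as we just saw. Whether the pole moves outwards or inwards, its contribution is obtained by deleting the vanishing linear factor. We therefore gain $N-m$ copies of the integral for the extended chain. This proves (7).

The point $y^*$ lies on none of the circles. So a pole at $y^*$ can only come from a denominator $(x)_\infty$ that contains no free variable. There are three kinds.

* If $x$ is independent of $y_1,y_2$, then $x=0$ or $x$ involves a nonzero power of $\tau$. The only exceptions are the products from which (5) was deleted.
* If $x$ is a constant times $y_1^{\pm2}$ or $\xi^{\pm1}$, then $x$ is not a positive real number at $y^*$.
* The remaining arguments have $i$ even. At $y^*$ they are $y_2/z_i=\tau^{i-N}q^{k_i-l}$ and $x_2z_i=\varepsilon\tau^{N+2-i}q^{l-k_i}$.

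A zero therefore occurs only in $(y_2/z_N)_\infty$, for a chain of length $N$ with $k_N\le l$. The vanishing factor is $1-y_1/y^*$. All such chains are active, since $|v_N|=q^{k_N-l}/|y_2|>1$. Thus
$$
L=N!\sum_{j=0}^l\sum_{\mathcal C_{l,j}}r^\varepsilon_{\lambda\mu}f(\zeta_{\lambda\mu}).\tag{8}
$$

Replacing $f$ by $(z_1\cdots z_N)^ef$ multiplies the $j$-th terms of (6) and (8) by $S_j^e$. The $S_j$ are distinct, so these terms agree one by one. ∎

## 5. A rigidity lemma

Fix $M\ge1$. In this section $p\ne0$ is sufficiently small in terms of $q$, $t$ and the integer parameters. Put
$$\mathcal A=\{\xi:|p|^{2/3}<|\xi|<|p|^{-2/3}\}.$$
The cell in row $i$ and column $k$ has *content* $\chi(i,k)=q^{k-1}t^{1-i}$. The map $\chi$ is injective on $\mathbb Z^2$. For $|\lambda|+|\mu|=M$, let $B_{\lambda\mu}(\xi)$ be the multiset $\xi\chi(\lambda)\sqcup\chi(\mu)$, and put
$$
\Theta_{\lambda\mu}(\xi)=\prod_{\square\in\lambda}\theta(\xi\chi(\square))\prod_{\square\in\mu}\theta(\chi(\square)/\xi).
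$$

**Definition.** A family $(C_{\lambda\mu})_{|\lambda|+|\mu|=M}$ of meromorphic functions on $\mathbb C^*$ is *admissible* if it satisfies two conditions.

* **(E)** Each $C_{\lambda\mu}\Theta_{\lambda\mu}$ is invariant under $\xi\mapsto p\xi$.
* **(R)** For every symmetric polynomial $f$ in $M$ variables, $\sum C_{\lambda\mu}(\xi)f(B_{\lambda\mu}(\xi))$ is holomorphic on $\mathcal A$.

Admissible families form a vector space.

**Lemma 7.** *Let $C$ be admissible. Among the pairs with $C_{\lambda\mu}\ne0$, take one with $|\lambda|$ maximal. Then $\mu=\emptyset$, and $C_{\lambda\emptyset}\Theta_{\lambda\emptyset}$ is constant.*

*Proof.* Primes denote conjugate partitions. Attach two numbers to each of the $M$ cells:
$$
\begin{aligned}
\square=(j,k)\in\lambda:&\qquad s_\square=\chi(j,\mu_j+1),&\xi_\square&=s_\square/\chi(\lambda_k',k),\\
\square=(i,k)\in\mu:&\qquad s_\square=\chi(\mu_k'+1,k),&\xi_\square&=s_\square/\chi(i,\lambda_i).
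\end{aligned}
$$
Note that $s_\square\notin\chi(\mu)$ in both cases. Fix $\xi_0\in\mathcal A$, and let $\Omega$ be the set of cells with $\xi_\square=\xi_0$. We show that the pole of $C_{\lambda\mu}$ at $\xi_0$ has order at most $|\Omega|$.

Suppose that $(\kappa,\nu)\ne(\lambda,\mu)$, $|\kappa|\le|\lambda|$ and $B_{\kappa\nu}(\xi_0)=B_{\lambda\mu}(\xi_0)$. Then $\lambda\setminus\kappa$ is nonempty and $\xi_0\chi(\lambda\setminus\kappa)=\chi(\nu\setminus\mu)$. So $\nu\setminus\mu$ is the translate of $\lambda\setminus\kappa$ by some $(d,e)\in\mathbb Z^2$.

* If $d\le0$, take the leftmost cell in the last row of $\lambda\setminus\kappa$. It has the form $(\lambda_k',k)$. Its translate is leftmost in its row of $\nu\setminus\mu$, so it is $(j,\mu_j+1)$ with $1\le j\le\lambda_k'$. Put $\square=(j,k)\in\lambda$.
* If $d>0$, take the rightmost cell $(i,\lambda_i)$ in the first row of $\lambda\setminus\kappa$. Its translate is topmost in its column of $\nu\setminus\mu$, so it is $(\mu_k'+1,k)$ with $i\le\mu_k'$. Put $\square=(i,k)\in\mu$.

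In both cases $\square\in\Omega$ and $s_\square\in\chi(\nu)$. Hence the symmetric polynomial
$$f_0(B)=\prod_{\square\in\Omega}\prod_{s\in B}(s-s_\square)$$
vanishes on $B_{\kappa\nu}(\xi)$ for all $\xi$. On $B_{\lambda\mu}(\xi)$ it vanishes at $\xi_0$ to order at most $|\Omega|$.

Multiply $f_0$ by a symmetric polynomial that is nonzero at $B_{\lambda\mu}(\xi_0)$ and vanishes to high order at every different multiset $B_{\kappa\nu}(\xi_0)$. With this test function, all terms in (R) other than the $(\lambda,\mu)$ term are holomorphic at $\xi_0$. The bound on the pole follows.

Therefore
$$
G(\xi)=C_{\lambda\mu}(\xi)\prod_{\square\in\lambda}\theta(\xi/\xi_\square)\prod_{\square\in\mu}\theta(\xi_\square/\xi)
$$
is holomorphic on $\mathcal A$. By (E),
$$
\begin{aligned}
\frac{G(p\xi)}{G(\xi)}&=\prod_{\square\in\lambda}\xi_\square\chi(\square)\prod_{\square\in\mu}\frac{\xi_\square}{\chi(\square)}\\
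&=\prod_{(j,k)\in\lambda}q^{\mu_j}t^{\lambda_k'+1-2j}\prod_{(i,k)\in\mu}q^{1-\lambda_i}t^{2i-2-\mu_k'}=(q/t)^{|\mu|}.
\end{aligned}
$$
So $G$ is holomorphic on $\mathbb C^*$, and its Laurent expansion shows that $(q/t)^{|\mu|}\in p^{\mathbb Z}$. For small $p$ this forces $\mu=\emptyset$ and $G$ constant. In that case $\xi_{(j,k)}^{-1}=\chi(\lambda_k'+1-j,k)$, so $G=C_{\lambda\emptyset}\Theta_{\lambda\emptyset}$. ∎

Two remarks help in verifying (R).

**(a)** The coordinates of $z^{(k)}_{\lambda\mu}(\xi)$ have power sums
$$\sum_i z_i^m=(1+\xi^m)\sum_{i=1}^kt^{m(1-i)}+(q^m-1)\sum_{s\in B_{\lambda\mu}(\xi)}s^m.$$
So a symmetric polynomial in $B_{\lambda\mu}$ is a symmetric polynomial in $z^{(k)}_{\lambda\mu}$, with coefficients polynomial in $\xi$ and independent of $(\lambda,\mu)$.

**(b)** Let $C_i(\xi)$ be meromorphic and $z_i(\xi)$ holomorphic vectors. Suppose the finite sum $\sum_i C_i(\xi)f(z_i(\xi))$ is holomorphic at $\xi_0$ for all symmetric polynomials $f$. Then the same holds for every $f(\xi,z)$ that is symmetric in $z$ and holomorphic near the points $(\xi_0,z_i(\xi_0))$. Indeed, we may replace $f$ by a polynomial, symmetric in $z$, that agrees with it to high order at those points.

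For a partition $\nu$ of $M$, put $D_\nu=D_{\nu_1'}D_{\nu_2'}\cdots$. Also put
$$\Pi^{(k)}_{\lambda\mu}(\xi)=\prod_{s\in B_{\lambda\mu}(\xi)}\theta(t^ks)\,\theta(t^ks/\xi).$$
This vanishes identically exactly when $\lambda$ or $\mu$ has more than $k$ parts.

**Lemma 8.** *There are admissible families $d^\nu$ such that, for every $k\ge1$ and every symmetric function $f$ of $2k$ variables,*
$$
(D_\nu f)\big(z^{(k)}_{\emptyset\emptyset}\big)=\sum_{|\lambda|+|\mu|=M}d^\nu_{\lambda\mu}\,\Pi^{(k)}_{\lambda\mu}\,f\big(z^{(k)}_{\lambda\mu}\big),\tag{9}
$$
*where terms with $\Pi^{(k)}_{\lambda\mu}\equiv0$ are omitted. The matrix $(d^\nu_{\lambda\emptyset}(-1))$ is triangular, and it is holomorphic and invertible at $p=0$. The $d^\nu$ span the space of admissible families.*

*Proof.* At $z^{(k)}_{\lambda\mu}$, a term of $D_r$ adds one cell to each of $r$ different rows. If the result is not a pair of partitions, its coefficient contains $\theta(tz_i/z_{i-1})=\theta(1)=0$. So the left side of (9) equals $\sum c^{(k)}_{\lambda\mu}f(z^{(k)}_{\lambda\mu})$, where $c^{(k)}_{\lambda\mu}$ is a sum over the ways to build $(\lambda,\mu)$ by such steps.

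Passing from $k$ to $k+1$ adds the variables $\xi t^{-k}$ and $t^{-k}$. If $\lambda$ and $\mu$ have at most $k$ parts, this multiplies every contribution by $\Pi^{(k+1)}_{\lambda\mu}/\Pi^{(k)}_{\lambda\mu}$. Hence $d^\nu_{\lambda\mu}=c^{(k)}_{\lambda\mu}/\Pi^{(k)}_{\lambda\mu}$ does not depend on such $k$, which gives (9).

*Condition (E).* Consider a step that adds $r_1$ cells to $\lambda$ and $r_2$ cells to $\mu$. Under $\xi\mapsto p\xi$ its coefficient is multiplied by
$$t^{-r_1(k-r_2)+r_2(k-r_1)}=t^{k(r_2-r_1)}.$$
So $c^{(k)}_{\lambda\mu}$ is multiplied by $t^{k(|\mu|-|\lambda|)}$. The same is true of $\Pi^{(k)}_{\lambda\mu}/\Theta_{\lambda\mu}$.

*Condition (R).* For $\xi\in\mathcal A$ and $k\le2M$, all the points involved satisfy $|p|<|z_i/z_j|<|p|^{-1}$. In that region the $D_r$ preserve holomorphic symmetric functions. By (a), the families $d^\nu\Pi^{(M)}$ and $d^\nu\Pi^{(2M)}$ therefore satisfy (R).

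For $k\in\{M,2M\}$, the zeros of $\Pi^{(k)}_{\lambda\mu}$ in $\mathcal A$ have the form $q^et^d$ with $k-M<|d|\le k$. So, given $\xi_0\in\mathcal A$, one of these two values of $k$ makes all the $\Pi^{(k)}_{\lambda\mu}(\xi_0)$ nonzero. By (b) we may divide by $\Pi^{(k)}$.

*Triangularity and spanning.* If $d^\nu_{\lambda\emptyset}\ne0$, then $\lambda$ is built from vertical strips of sizes $\nu_1',\nu_2',\dots$, so $\lambda\le\nu$ in dominance order. For $\lambda=\nu$ there is exactly one way to do this, column by column. Its coefficient is nonzero at $\xi=-1$, also for $p=0$.

Now let $C$ be admissible. By Lemma 7, all $C_{\lambda\emptyset}\Theta_{\lambda\emptyset}$ and $d^\nu_{\lambda\emptyset}\Theta_{\lambda\emptyset}$ are constant. So we can subtract a combination of the $d^\nu$ from $C$ to make every $(\lambda,\emptyset)$ component zero. The difference vanishes by Lemma 7. ∎

**Lemma 9.** *Let $0\le j<l$, $M=nl-j$ and $y_1y_2=\eta_l$. Put $\omega_{\lambda\mu}=r^0_{\lambda\mu}\,\rho^0(\zeta_{\lambda\mu})$ for $(\lambda,\mu)\in\mathcal C_{l,j}$, and $\omega_{\lambda\mu}=0$ otherwise. Then $\omega$ is an admissible family of functions of $\xi$.*

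*Proof.* Substitute $\zeta_{\lambda\mu}$ into $W^0$. This shows that $\omega_{\lambda\mu}$ is a factor independent of $y_1,y_2$ times $H_{\lambda\mu}(\xi)H_{\mu\lambda}(1/\xi)$, where
$$
H_{\lambda\mu}(\xi)=\frac{\prod_{i<k}\Gamma\big(\xi q^{\lambda_i+\lambda_k-l}t^{n+1-i-k},\ \xi q^{l-\mu_i-\mu_k}t^{i+k-n}\big)\prod_i\Gamma(\xi q^{-\mu_i}t^{i-n})}{\prod_{i,k}\Gamma(\xi q^{\lambda_i-\mu_k}t^{k-i})}
$$
and $1\le i,k\le n$.

*Condition (R).* Since $K^0=1$, Lemmas 5 and 6 show that $\sum r^0_{\lambda\mu}f(\zeta_{\lambda\mu})$ is a Laurent polynomial in $y_1=\sqrt{\eta_l\xi}$ for every $f\in\Lambda$. For $\xi\in\mathcal A$, the symmetric function $\rho^0$ is holomorphic near the points $\zeta_{\lambda\mu}$. Now apply (a) and (b).

*Condition (E).* Write $H_{\lambda\mu}=\prod\Gamma(\xi q^et^d)^\sigma$ with $\sigma=\pm1$, and put $[n]=(1-t^n)/(1-t)$. Then
$$\sum\sigma t^d=t^{2-n}[n][n-1]+t^{1-n}[n]-t^{1-n}[n]^2=0$$
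identically in $t$. So we may replace each $\Gamma(\xi q^et^d)$ by $\Gamma(\xi q^et^d)/\Gamma(\xi t^d)$. Under $\xi\mapsto p\xi$ this ratio is multiplied by $(-\xi t^d)^{-e}q^{-e(e-1)/2}$. Direct summation gives
$$
\sum\sigma e=-|\lambda|,\qquad \sum\sigma e^2=Q-\sum_i\lambda_i^2,\qquad\sum\sigma ed=Q'+\sum_i(i-1)\lambda_i,
$$
where
$$
Q=M^2-2l(n-1)M+n(n-1)l^2-\sum_i(\lambda_i^2+\mu_i^2),\qquad Q'=\binom n2l+\sum_i(i-n)(\lambda_i+\mu_i).
$$
Hence $H_{\lambda\mu}(\xi)\prod_{\square\in\lambda}\theta(\xi\chi(\square))$ is multiplied by $q^{-Q/2}t^{-Q'}$. Both $Q$ and $Q'$ are symmetric in $\lambda$ and $\mu$. So $H_{\mu\lambda}(1/\xi)\prod_{\square\in\mu}\theta(\chi(\square)/\xi)$ is multiplied by the inverse constant. ∎

## 6. Proof of Theorem 3

Let $0\le j<l$, $y^2=\eta_l$ and $(y_1,y_2)=(ya,y/a)$. Then $\xi=a^2$, and $t^{n-1}y_2z^{(n)}_{\emptyset\emptyset}$ equals $yX_a$ up to order.

By Lemmas 8 and 9, $\omega=\sum_\nu\gamma_\nu(p)\,d^\nu$ with coefficients independent of $a$. Solving the triangular system at $\xi=-1$ shows that the $\gamma_\nu$ are holomorphic at $p=0$. At $z=\zeta_{\lambda\mu}$ we have
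$$
\frac{W^1}{W^0}=\prod_{i,r}\Gamma(tz_i/y_r)=\Pi^{(n)}_{\lambda\mu}(\xi)\prod_{i=1}^n\Gamma(t^i)^2\,\Gamma(t^i\xi^{\pm1}).
$$
The $D_r$ commute with scaling of all the variables. So (9) gives, for $f\in\Lambda$ and generic $a$,
$$
\sum_{\mathcal C_{l,j}}r^1_{\lambda\mu}\,(\rho^1f)(\zeta_{\lambda\mu})=\prod_{i=1}^n\Gamma(t^i)^2\,\Gamma(t^ia^{\pm2})\ \sum_\nu\gamma_\nu(p)\,(D_\nu f)(yX_a).\tag{10}
$$
Both sides are holomorphic at $p=0$, so (10) extends to $f\in\Lambda[[p]]$. For $f=\psi$, the right side is $A(a)$ times a power series independent of $a$.

Now let $S,y,a$ be variables. Extending $R^1$ linearly, define
$$
\mathcal R(S,y,a)=R^1_{\rho^1\psi}(S,ya,y/a),\qquad \tilde A(a)=\frac{A(a)}{K^1(a^2)}=\psi(X_a)\prod_{i=1}^ng(t^ia^{\pm2}).
$$
Both are power series in $p$ with Laurent polynomial coefficients. By Lemma 6 and (10),
$$
\tilde A(1)\,\mathcal R(S,y,a)=\tilde A(a)\,\mathcal R(S,y,1)\tag{11}
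$$
whenever $S=S_j$ and $y^2=\eta_l$ with $0\le j<l$. These points $(S,y)$ are Zariski dense, so (11) holds identically.

Finally, $\int_{\mathbb T_S}\psi W_{y,a}=Z^1\mathcal R(S,y,a)$ by Lemma 5, and $Z^1/K^1(a^2)$ is independent of $a$. Theorem 3 follows. ∎

## 7. Proof of Theorem 2

Keep $q\in(0,1)$ fixed, but let $t=\tau^2$ vary. Let $\mathcal O$ be the ring of rational functions of $t$ that are regular at $0$, and put $\Lambda_{\mathcal O}=\Lambda\otimes\mathcal O$.

**Eigenfunctions.** Write $D_1=\sum_kp^kD^{(k)}$. Then $D^{(k)}\Lambda_{\mathcal O}\subset t^{-k}\Lambda_{\mathcal O}$, and $D^{(0)}$ is Macdonald's operator. Its eigenfunctions are the Macdonald polynomials $P_\lambda$, for integers $\lambda_1\ge\dots\ge\lambda_N$, with eigenvalues
$$e_\lambda^{(0)}=\sum_iq^{\lambda_i}t^{N-i}.$$
By the tableau formula [M, VI (7.13′)], the $P_\lambda$ form an $\mathcal O$-basis of $\Lambda_{\mathcal O}$ and have nonnegative coefficients for $0<t<1$.

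We solve $D_1\psi_\lambda=e_\lambda\psi_\lambda$ with $\psi_\lambda=\sum_kp^k\psi^{(k)}$ and $e_\lambda=\sum_kp^ke_\lambda^{(k)}$. We require that $\psi^{(0)}=P_\lambda$ and that $\psi^{(k)}$ has no $P_\lambda$ component for $k>0$. The recursion
$$
(D^{(0)}-e_\lambda^{(0)})\psi^{(k)}=\sum_{i=1}^k(e_\lambda^{(i)}-D^{(i)})\psi^{(k-i)}
$$
has a unique solution, which is homogeneous of degree $|\lambda|$.

For $\mu\ne\lambda$, the difference $e_\mu^{(0)}-e_\lambda^{(0)}$ vanishes at $t=0$ to order at most $N-1$. Induction therefore gives
$$\psi^{(k)}\in t^{-Nk}\Lambda_{\mathcal O},\qquad e_\lambda^{(k)}\in t^{N-1-Nk}\mathcal O\qquad(k\ge1).$$
The $e_\lambda$-eigenspace of $D_1$ is spanned by $\psi_\lambda$, and the $D_r$ commute. So $\psi_\lambda$ is a joint eigenfunction. Theorem 3 applies to it for all but countably many $t\in(0,1)$. Write $A_\lambda$ for the corresponding function $A$.

**Orthogonality.** Put
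$$\Delta(z)=\prod_{i\ne j}\frac{\Gamma(tz_i/z_j)}{\Gamma(z_i/z_j)},\qquad \langle f_1,f_2\rangle=\int_{\mathbb T^N}f_1(z)f_2(1/z)\Delta(z).$$
The product of $\Delta$ and the coefficient of $T_i$ in $D_1$ depends on $z_i$ through
$$\prod_{j\ne i}\frac{\Gamma(qtz_i/z_j,\ tz_j/z_i)}{\Gamma(qz_i/z_j,\ z_j/z_i)}.$$
This has no poles for $1\le|z_i|\le1/q$. Replacing $z_i$ by $z_i/q$ has the same effect on it as replacing $z$ by $1/z$. Hence $D_1$ is symmetric for this pairing, and $\langle\psi_\lambda,\psi_\mu\rangle=0$ for $\lambda\ne\mu$.

**Formal expansion.** Substitute $p=t^N\varpi$ and expand in $\tau$ and $\varpi$. By the bounds above, $\psi_\lambda\in\Lambda[[\tau,\varpi]]$. The constant terms of the $\psi_\lambda$ form a basis of $\Lambda$. So every element of $\Lambda[[\tau,\varpi]]$ is a formally convergent sum $\sum_\lambda F_\lambda\psi_\lambda$ with $F_\lambda\in\mathbb C[[\tau,\varpi]]$. Each $\mathcal N_\lambda=\langle\psi_\lambda,\psi_\lambda\rangle$ has positive constant term and is therefore a unit.

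Keep $y/\tau$ and $a$ fixed on the unit circle. In Theorem 3 and in the orthogonality relations, each coefficient of $\varpi^k$ is then holomorphic in $\tau$ near $0$. So these identities hold in $\mathbb C[[\tau,\varpi]]$. Moreover $A_\lambda(1)\ne0$, because $P_\lambda(X_1)>0$ for $0<t<1$.

**The symmetry.** Take $\sigma_1,\sigma_2,v,v',a,a'\in\mathbb T$ and put
$$
c_k=\tau\sigma_k^2,\qquad u=\tau\,(va,\ v/a,\ v'a',\ v'/a'),\qquad y=\tau v/\sigma_1,\qquad y'=\tau\sigma_2/v'.
$$
Up to a permutation of its entries, $\hat u$ is obtained from $u$ by exchanging $a$ and $a'$.

The function $F(z)=W_{y,a}(1/z)/\Delta(z)$ lies in $\Lambda[[\tau,\varpi]]$, since the factors $\Gamma(z_i/z_j)$ cancel. From $h(x)=\Gamma(x)\Gamma(t/x)$ we get
$$J_n(u;c_1,c_2)=\int_{\mathbb T_1}F(\sigma_1z)\,W_{y',a'}(\sigma_2z).$$
Expanding $F$ in the $\psi_\lambda$ gives
$$
J_n(u;c_1,c_2)=\sum_\lambda\frac{(\sigma_1/\sigma_2)^{|\lambda|}}{\mathcal N_\lambda}\left(\int_{\mathbb T^N}\psi_\lambda W_{y,a}\right)\left(\int_{\mathbb T_{\sigma_2^N}}\psi_\lambda W_{y',a'}\right).
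$$
The first integral is an average of integrals over the slices $\mathbb T_S$. By Theorem 3, the $\lambda$-th term therefore equals
$$\frac{A_\lambda(a)A_\lambda(a')}{A_\lambda(1)^2}$$
times its value at $a=a'=1$. So every term is symmetric in $a$ and $a'$.

The integral $J_n$ is holomorphic in $(\tau,\varpi)$ near the origin. Theorem 2 thus holds for $q\in(0,1)$, small $\tau,\varpi>0$, and $|c_k|=|u_r|=\tau$.

Use $p,q,t,c_1,c_2,u_1,u_2,u_3$ and $\sqrt{u_1u_2u_3u_4}$ as coordinates. The parameter domain of Theorem 2 is defined by linear inequalities in the logarithms of their moduli, so it is connected. The set just treated contains a totally real submanifold of maximal dimension. The identity theorem completes the proof. ∎

## 8. Proof of Theorem 1

The function $\tilde h(x)=(1-x)h(x)$ is holomorphic and nonzero near $|x|=1$. Take $c_1=c$, and take $c_2=\beta<1$ close to $1$. By Weyl's integration formula,
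$$
J_n(u;c,\beta)=N!\int_{SU(N)}\frac{G_\beta(z)}{\prod_{i<j}(1-\beta z_iz_j)},
$$
where $z$ denotes the eigenvalues and
$$
G_\beta=\frac{\prod_{i<j}\tilde h(\beta z_iz_j)\,h(cz_iz_j)\prod_{i,r}h(u_rz_i)}{\prod_{i\ne j}\tilde h(z_i/z_j)}.
$$
The function $G_\beta$ is holomorphic near the torus, uniformly for $\beta$ near $1$. So the coefficients of its character expansion $G_\beta=\sum_{\lambda_N=0}g_\lambda(\beta)\overline{s_\lambda}$ decay exponentially, uniformly in $\beta$.

Let $\mathcal E$ be the set of partitions with $\lambda_N=0$ whose columns all have even length. On $SU(N)$, Littlewood's identity [M, I.5, Example 5] reads
$$
\frac{1-\beta^n}{\prod_{i<j}(1-\beta z_iz_j)}=\sum_{\lambda\in\mathcal E}\beta^{|\lambda|/2}s_\lambda(z).
$$
For $\lambda_N=0$, the average of $s_\lambda$ over $USp(2n)$ is $1$ if $\lambda\in\mathcal E$ and $0$ otherwise [M, VII.6]. Therefore
$$
\lim_{\beta\to1}(1-\beta^n)J_n(u;c,\beta)=N!\sum_{\lambda\in\mathcal E}g_\lambda(1)=N!\int_{USp(2n)}G_1 .
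$$

On $USp(2n)$ we have $z=(w_1^{\pm1},\dots,w_n^{\pm1})$. The products $z_iz_j$ with $i<j$ are the $w_i^{\pm1}w_j^{\pm1}$ together with $n$ ones. The ratios $z_i/z_j$ with $i\ne j$ are the $w_i^{\pm1}w_j^{\pm1}$, each twice, together with the $w_i^{\pm2}$. Weyl's integration formula for $USp(2n)$ now gives
$$
\lim_{\beta\to1}(1-\beta^n)J_n(u;c,\beta)=\frac{N!}{2^nn!}\big(\tilde h(1)h(c)\big)^n\,I_n(u;c).
$$
The prefactor is nonzero and independent of $u$. So Theorem 2 implies $I_n(u;c)=I_n(\hat u;c)$.

Finally, $I_n$ is symmetric in the $u_r$. It is also invariant under each map $u_r\mapsto t/u_r$, because $h(x)=h(t/x)$. Composing all four of these maps with $u\mapsto\hat u$ gives
$$u_r\mapsto vu_r,\qquad v^2=\frac{p^2q^2}{b^2u_1u_2u_3u_4}.$$
This is the remaining generator of the action of $W(F_4)$ in [vdB]. ∎
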